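# The skew Loebl–Komlós–Sós Conjecture: The exact threshold for strongly skewed trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if $T$ is a tree with at most $k$ edges and a colour class of size $a\le 10^{-18}k$, then every $n$-vertex graph with more than $(a-1)n/k$ vertices of degree at least $k$ contains $T$. The bound $(a-1)n/k$ is best possible whenever $a-1$ divides $k$. In particular, the skew Loebl–Komlós–Sós Conjecture, suggested by Simonovits and formulated by Klimošová, Piguet and Rozhoň, is true for every skew $r\le 10^{-19}$. There is no error term, no bound on the degrees of the tree, and no assumption on the density of the host graph. The proof is elementary and self-contained.

**Mathematics Subject Classification:** 05C35 (primary), 05C05 (secondary).
**Keywords:** extremal graph theory; Loebl–Komlós–Sós Conjecture; skew tree; tree embedding; sparse graph.

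## 1 Introduction

### 1.1 Statement of the problem

A single vertex of degree $k$ gives a star with $k$ edges. How many such vertices are needed to force some other tree? For the class of all trees, the expected answer is half of the vertices.

**Conjecture 1.1** (Loebl–Komlós–Sós [EFLS95]). *A graph in which at least half of the vertices have degree at least $k$ contains every tree with $k$ edges.*

Simonovits asked whether fewer vertices suffice when the colour classes of the tree are unbalanced. Klimošová, Piguet and Rozhoň made this precise. The case $r=1/2$ of their conjecture is Conjecture 1.1.

**Conjecture 1.2** (Skew Loebl–Komlós–Sós Conjecture [KPR20]). *Let $0<r\le 1/2$. Every $n$-vertex graph with at least $rn$ vertices of degree at least $k$ contains every tree with at most $k$ edges that has a colour class of size at most $r(k+1)$.*

We prove this conjecture for all small $r$, with a slightly better bound that turns out to be the true threshold.

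**Theorem 1.3** (Main result). *Let $T$ be a tree with at most $k$ edges, and let $A$ be a colour class of $T$ of size $a$, where $1\le a\le 10^{-18}k$. If an $n$-vertex graph $G$ has more than $(a-1)n/k$ vertices of degree at least $k$, then $T$ has an embedding in $G$ that maps $A$ to such vertices.*

Since $a/(k+1)>(a-1)/k$, we obtain the following.

**Corollary 1.4.** *Conjecture 1.2 holds for all $r\le 10^{-19}$, all $k$ and all $n$.*

The theorem also applies to balanced trees once the degree bound is raised. If $m\ge2$ and $k\ge 10^{18}m$, then more than $(\lfloor m/2\rfloor-1)n/k$ vertices of degree at least $k$ force *every* tree of order $m$.

We have not optimized the constant. However, the method does not reach all $r\le1/2$, and we prove nothing new about Conjecture 1.1 itself.

### 1.2 Extremal graphs and earlier work

The bound in Theorem 1.3 is attained. Let $a\ge2$, and suppose that $a-1$ divides $k$. Take a clique $K$ of order $a$. For each $x\in K$ add $k/(a-1)-1$ new vertices with neighbourhood $K\setminus\{x\}$. This graph has $n=ak/(a-1)$ vertices, and exactly $a=(a-1)n/k$ of them have degree $k$.

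Now let $T$ be a tree with $k$ edges consisting of a centre, $a$ neighbours of the centre, and at least one leaf attached to each of these neighbours. In an embedding of $T$, the centre must lie in $K$, as all other vertices have degree $a-1$. But $T$ has $a$ disjoint edges avoiding the centre, and each of them needs a further vertex of $K$. So there is no embedding. Disjoint unions give arbitrarily large examples.

Conjecture 1.1 was first studied in dense graphs. Approximate versions are due to Ajtai, Komlós and Szemerédi [AKS95] and to Piguet and Stein [PS12]. Exact versions for large dense graphs are due to Zhao [Zha11], Cooley [Coo09], and Hladký and Piguet [HP16]. Hladký, Komlós, Piguet, Simonovits, Stein and Szemerédi [HKPSSS17] proved an approximate version for arbitrary host graphs, using their sparse decomposition.

The results closest to ours concern Conjecture 1.2.

- Klimošová, Piguet and Rozhoň [KPR20] proved it with degree $(1+o(1))k$ when $k$ is linear in $n$. They also report its validity for paths and for trees of diameter at most five.
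- Pokrovskiy [Pok24] proved an approximate version in arbitrary host graphs for trees of bounded degree.

We know of no earlier exact result that covers all trees for some fixed $r>0$. See [Ste20] for a survey.

The Erdős–Sós Conjecture, which is the average degree analogue of Conjecture 1.1, was recently proved by GPT-6 Astra; see Riordan and Scott [RS26]. We do not use that theorem. It gives no control over where the colour classes are embedded, and such control is what we need.

### 1.3 Overview of the proof

As in [KPR20], we postpone the leaves of the larger colour class. The task is then to embed a tree of order less than $2a$ so that $A$ goes to vertices of large degree.

We clean $G$ twice. The first cleaning keeps almost all the neighbours of each surviving large vertex. The second finds a *core*, in which a greedy embedding can place all but a tiny fraction of $A$. This is the main place where $a\ll k$ is needed.

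If the greedy embedding stops, it has exhausted an almost complete bipartite subgraph, with about $a$ large vertices on one side. We call these vertices a *cluster*. From every large vertex outside the cluster, a small part of the tree can be embedded without touching the cluster. This interplay of dense spots and expansion is taken from [HKPSSS17], but we use neither their decomposition nor the regularity lemma.

It remains to place the last few vertices. Call a vertex *heavy* if it has at least $a$ large neighbours in the core. For one type of tree a single heavy vertex is enough. For the other type we show that the excess degree of heavy vertices is paid for by the missing degree of other vertices, which contradicts the hypothesis on $G$.

This last step is similar in spirit to the theorem of Havet, Reed, Stein and Wood [HRSW20] on graphs of almost full minimum degree with one vertex of full degree. Győri, Salia, Tompkins and Zamora [GSTZ23] studied a related problem for Berge trees in hypergraphs with large edges.

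## 2 Notation and preliminaries

### 2.1 General notation

We write $N(v)$ for the neighbourhood of $v$ in $G$, $\deg(v,U)$ for $|N(v)\cap U|$, and $e(U)$ for the number of edges inside $U$. We fix
$$\varepsilon=10^{-3},\qquad \theta=10^{-8},\qquad \lambda=10^{-11},\qquad \eta=10^{-15},\qquad t=a-1 .$$

Let $T$, $A$ and $G$ be as in Theorem 1.3. Let $B$ be the other colour class of $T$, and let $L$ be the set of vertices of $G$ of degree at least $k$. All embeddings below are required to map $A$ into $L$. **Until the end of Section 5 we assume, for a contradiction, that $T$ has no such embedding.**

### 2.2 Preparing the tree

Leaves in $B$ can be added greedily at the end, since their neighbours are mapped to $L$. So $a\ge 2$, and we delete these leaves. From now on $T$ denotes the remaining tree. All its leaves lie in $A$, and hence $|B|\le a-1$.

The tree $T$ embeds greedily in any subgraph of $G[L]$ of minimum degree at least $2a$. Therefore
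$$e(D)\le 2a|D|\qquad\text{for all }D\subseteq L. \tag{2.1}$$

The *weight* of a part of $T$ is its number of vertices in $A$. Let $\ell$ be the largest number of leaves adjacent to one vertex of $B$.

Once $T$ is rooted, a *block* is a non-root vertex of $B$ together with its children. Its *size* is the number of these children, and its *parent* is the parent of its $B$-vertex. We embed $T$ from the root downwards, a whole block at a time. If the root lies in $B$, its children are placed individually. An embedded vertex is *pending* if it is the parent of an unembedded block.

Every child that is not a leaf has a descendant in $A$. Thus, if a block has size $c$ and weight $j$ remains unembedded after it, then
$$c\le \ell+j. \tag{2.2}$$

**Lemma 2.1.** *Suppose that $\lambda a\ge1$. Then there are a vertex $x_0$ and a family $\mathcal F$ of components of $T-x_0$ of one of the following types.*

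- **Type A:** *$x_0\in A$, each member of $\mathcal F$ has weight less than $\lambda a$, and their total weight lies in $[10\lambda a,11\lambda a]$.*
- **Type B:** *$x_0\in B$, and the total weight of $\mathcal F$ lies in $[\lambda a,12\lambda a]$.*

*Proof.* Root $T$ arbitrarily. Let $x$ be a lowest vertex whose subtree has weight more than $10\lambda a+1$. The subtrees of its children have weight at most $11\lambda a$ each, and more than $10\lambda a$ in total.

If $x\in B$, we get Type B at $x$. If $x\in A$ and the subtree of some child has weight at least $\lambda a$, we get Type B at that child. Otherwise we get Type A at $x$. In each case we take a minimal family of subtrees reaching the required lower bound. ∎

### 2.3 Dense pairs

A pair $(P,Y)$ of disjoint vertex sets is *dense* if $P\subseteq L$, $|Y|\ge k/2$, and every vertex of $P$ is adjacent to all but at most $k/100$ vertices of $Y$.

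**Lemma 2.2.** *Let $(P,Y)$ be dense, and consider a partial embedding of $T$.*

(i) *Suppose that a block of size $c$ has its parent in $P$, and that $P$ has $c+j$ unused vertices, where $j\ge0$ and $c\le 2j+2$. Then the block can be embedded with its $B$-vertex in $Y$ and its children in $P$. The $B$-vertex can be kept out of any given set of at most $a$ vertices.*

*Now suppose that the unembedded part consists of blocks, has weight $w\ge1$, and that all pending vertices are mapped to $P$. Then the embedding can be completed in each of the following cases.*

(ii) *$P$ has at least $w+\ell/2$ unused vertices.*

(iii) *There are an unused vertex $v$ adjacent to all of $P$ and an integer $0\le\delta\le(\ell'+1)/2$, such that $P$ has at least $w-\delta$ unused vertices and $v$ has $\delta$ unused neighbours in $L\setminus P$. Here $\ell'\ge1$ is the largest number of leaves in an unembedded block.*

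*Proof.* (i) Let $W$ be the unused part of $P$. The parent has at least $k/3$ available neighbours in $Y$, and there are at most $|W|k/100$ non-edges between $W$ and $Y$. So some available neighbour misses at most $3|W|/100\le 3(3j+2)/100<j+1$ vertices of $W$. It has at least $c$ neighbours in $W$.

(ii) By (2.2), part (i) applies to each block in turn.

(iii) Reserve $v$ and its $\delta$ neighbours. Choose an unembedded block with $\ell'$ leaves. Its $B$-vertex will go to $v$, its other children will go to $P$, and its $\ell'$ leaves are postponed to the very end.

Consider any other block, of size $c$. Let $j_0\ge\ell'$ be the weight unembedded after it, including the postponed leaves. All but at most one of its non-leaf children have a descendant in $A$ that is not postponed. Hence $c\le \ell'+1+(j_0-\ell')=j_0+1$.

The set $P$ has $c+j$ unused vertices, where $j\ge j_0-\delta\ge 0$. Since $j_0\ge 2\delta-1$, we get $c\le 2j+2$, and (i) applies. At the end, the unused part of $P$ and the $\delta$ reserved neighbours accommodate the postponed leaves. ∎

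Taking $\delta=0$ in (iii), with $T$ rooted in $A$ and $P\cap N(v)$ in place of $P$, gives the following.

**Corollary 2.3.** *If $(P,Y)$ is dense, then $\deg(v,P)\le a-1$ for every vertex $v$.*

### 2.4 Disjoint stars

**Lemma 2.4.** *Let $g\ge1$, and let $H$ be a set of at least $5g-4$ vertices. Suppose that each $z\in H$ has a specified set $N_z$ of $g$ neighbours. Let $c_1,\dots,c_m$ be positive integers with sum at most $g$. Then there are disjoint stars with centres $z_1,\dots,z_m\in H$, where the $i$th star has $c_i$ leaves, all in $N_{z_i}$.*

*Proof.* Choose the stars greedily. Suppose that this fails at the $i$th star. Then $i\ge2$ and $g\ge2$, and the set $U$ used so far has at most $2g-2$ vertices. The set $H'=H\setminus U$ has at least $2g$ vertices, and $|N_z\cap U|>g-c_i$ for every $z\in H'$.

Start again. Choose $z_i\in H'$, and choose the other centres in $H'\setminus(N_{z_i}\cup\{z_i\})$. Give the other stars their leaves greedily inside $U$; they need at most $g-c_i$ leaves in total. At least $c_i$ vertices of $N_{z_i}$ remain for the $i$th star. ∎

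## 3 Cleaning the host graph

### 3.1 A minimal pair

For each $u\in L$ choose a set $N^+(u)$ of $k$ neighbours, and draw *arcs* from $u$ to them.

**Lemma 3.1.** *There are sets $X\subseteq L$ and $R\subseteq V(G)$, not necessarily disjoint, such that the arcs from $X$ to $R$ have the following properties.*

(a) *Each $u\in X$ has more than $(1-\varepsilon)k$ out-neighbours, and each $v\in R$ has at least $\varepsilon a/2$ in-neighbours.*

(b) *There are more than $t|R|$ arcs.*

(c) *If $I\subseteq X$ and $J\subseteq R$, and $f$ is the number of arcs from $X\setminus I$ to $J$, then $t|J|\le k|I|+f/\varepsilon$.*

*Proof.* Put
$$\varphi_R(u)=k-\frac{|N^+(u)\setminus R|}{\varepsilon},\qquad \Psi(X,R)=\sum_{u\in X}\varphi_R(u)-t|R| .$$
By the hypothesis on $G$ we have $\Psi(L,V(G))>0$. Choose $(X,R)$ with $\Psi(X,R)>0$ and $|X|+|R|$ minimal. Since $\varphi_R(u)\le|N^+(u)\cap R|$, we get (b).

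If $I$ and $J$ are not both empty, then deleting them decreases $\Psi$. That is,
$$\sum_{u\in I}\varphi_R(u)+f/\varepsilon-t|J|>0 .$$
This gives (c). Deleting a single vertex gives (a), as $t\ge a/2$. ∎

From now on, only arcs from $X$ to $R$ are considered.

### 3.2 The core

Start with the disjoint sets $X$ and $R\setminus X$. Repeatedly delete

- a vertex of the second set with at most $(1-\eta)t$ remaining in-neighbours, or
- a vertex of the first set with fewer than $200a$ remaining out-neighbours in the second set.

The pair $(X^*,R^*)$ that survives is the *core*. For any vertex $v$ of $G$ put $d(v)=\deg(v,X^*)$. We call $v$ *heavy* if $d(v)\ge a$. We write $x^+=\max\{x,0\}$.

**Lemma 3.2.** *We have*
$$\sum_{v\in R^*}\big(d(v)-t\big)+3\sum_{z\in X}\big(d(z)-t\big)^+>0. \tag{3.1}$$
*In particular, there is a heavy vertex.*

*Proof.* Put $D=X\setminus X^*$, and for $S\subseteq X$ put $h(S)=\sum_{z\in S}(d(z)-t)^+$. Let $f$ be the number of arcs lost in deletions of the first kind. Deletions of the second kind lose at most $200a|D|$ arcs.

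By (2.1), at most $2a|D|$ edges lie inside $D$. At most $a|D|+h(D)$ edges join $D$ to $X^*$. Each edge carries at most two arcs. Finally, at most $t|R\cap X^*|+h(X^*)$ arcs have both ends in $X^*$. So Lemma 3.1(b) gives
$$t|R|<\sum_{v\in R^*}d(v)+f+206a|D|+2h(D)+t|R\cap X^*|+h(X^*).$$
On the other hand, $t|R|\ge t|R^*|+f/(1-\eta)+t|R\cap X^*|$. Therefore
$$\eta f<\sum_{v\in R^*}\big(d(v)-t\big)+206a|D|+2h(D)+h(X^*).$$

Counting the arcs that start in $D$ gives $(1-\varepsilon)k|D|\le f+205a|D|+h(D)$. Thus $f\ge k|D|/2-h(D)$. Since $\eta k/2\ge206a$, we get $\eta f\ge206a|D|-h(D)$, and (3.1) follows. ∎

### 3.3 Greedy embedding in the core

To embed a block *in the core*, we map its $B$-vertex to an unused out-neighbour in $R^*$ of the image of its parent. We then map its children to unused in-neighbours in $X^*$ of that vertex. At least $199a$ choices for the $B$-vertex are always available.

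**Lemma 3.3.** *We have $t\ge1/\eta$.*

*Proof.* Suppose not. Then every vertex of $R^*$ has at least $a-1$ in-neighbours in $X^*$. Let $z$ be heavy. If $T$ is a star, it embeds with its centre at $z$.

Otherwise, among the vertices of $B$ with exactly one non-leaf neighbour, choose a vertex $b$ with the most leaves, say $c$. Let $x$ be its non-leaf neighbour. Let $T_0$ be obtained by deleting $b$ and its leaves, and root $T_0$ at $x$.

For $u\in N(z)\cap X^*$, map $b$ to $z$ and $x$ to $u$, and embed $T_0$ greedily in the core. If this succeeded, we could add the leaves of $b$, because $z$ is heavy. So it fails.

As $T_0$ has weight $a-c$, failure is possible only if $c=1$, $z\in X^*$, and the failing block is the last one. That block has size one, by the choice of $b$. So the used vertices of $X^*$ form a set $K_u$ of size $a-1$, containing $u$ and $z$, which is completely joined to a set $Y_u\subseteq R^*$ of size at least $199a$.

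Fix $u$, and choose $w\in (N(z)\cap X^*)\setminus K_u$. Embed $T_0$ between $K_u$ and $Y_u$, with $x$ at $z$. Map $b$ to an unused vertex of $Y_w$, and map its leaf to $w$. This embeds $T$, a contradiction. ∎

Consequently $\eta a\ge1$, and each vertex of $R^*$ has at least $(1-2\eta)a$ in-neighbours in $X^*$. We fix $x_0$ and $\mathcal F$ given by Lemma 2.1.

We call a set $U\subseteq X^*$ *exhausted* if $|U|\le a$ and at least $199a$ vertices of $R^*$ each have at least $(1-6\eta)a$ in-neighbours in $U$.

**Lemma 3.4.** *We have $\ell\le2\eta a$. Moreover, consider a partial embedding that maps its $A$-vertices to $X^*$ and its non-root $B$-vertices to $R^*$. Suppose that the next block cannot be embedded in the core. Then the weight remaining after this block is at most $2\eta a$, and the set $U$ of used vertices of $X^*$ is exhausted.*

*Proof.* Let the block have size $c$, and let $j$ be the weight remaining after it. Allowing for the root, we have $|U|\le a-c-j+1\le a$. Every available choice for the $B$-vertex has at most $c-1$ in-neighbours in $X^*\setminus U$. Hence
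$$(1-2\eta)a\le|U|+c-1\le a-j,$$
so $j\le2\eta a$.

Suppose that some $b\in B$ has more than $2\eta a$ leaves. Root $T$ at $b$, and map $b$ to a heavy vertex. Map its non-leaf neighbours to $X^*$, and postpone its leaves. By the above, no block fails. The leaves can then be added, a contradiction.

Thus $\ell\le 2\eta a$, and (2.2) gives $c\le4\eta a$. So each available choice has at least $(1-6\eta)a$ in-neighbours in $U$. ∎

## 4 Clusters

A *branch* is a non-root vertex of $B$ together with all its descendants. The next lemma describes the surroundings of an exhausted set. The set $Q$ in it is the *cluster*.

**Lemma 4.1** (Cluster lemma). *Let $U$ be exhausted. Then there are sets $Q$, $I$ and $Y$, with $Q\cup U\subseteq I\subseteq X$, that have the following properties.*

(a) *The pair $(Q,Y)$ is dense. Any two vertices of $Q$ have at least $(1-5\varepsilon)k$ common out-neighbours.*

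(b) *$|Q|\ge(1-300\eta)a$ and $|U\setminus Q|\le300\eta a$.*

(c) *Suppose that a partial embedding uses at most $\theta a/2$ vertices of $X\setminus I$. Consider unembedded branches of total weight at most $12\lambda a$ whose parents are mapped to $X\setminus Q$. These branches can be embedded outside $I$, avoiding any given set of at most $\lambda a$ vertices.*

*Proof.* Start with $I=U$ and $J=\emptyset$. As long as possible,

- add to $J$ a vertex of $R$ with fewer than $\theta a$ in-neighbours in $X\setminus I$, or
- add to $I$ a vertex of $X$ with fewer than $10a$ out-neighbours in $R\setminus J$.

**The sizes of $I$ and $J$.** By Lemma 3.1(a), each vertex of $J$ has at least $\varepsilon a/4$ in-neighbours in $I$. So $|J|\le4k|I|/(\varepsilon a)$.

Each vertex of $I\setminus U$ has at least $k/2$ out-neighbours that entered $J$ before it entered $I$. Each vertex of $J$ is counted in this way fewer than $\theta a$ times. Hence
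$$|I\setminus U|\le 2\theta a|J|/k\le8\theta|I|/\varepsilon,$$
which gives $|I|\le(1+10^{-4})a$. Now Lemma 3.1(c) gives $(t-\theta a/\varepsilon)|J|\le k|I|$, and so $|J|\le(1+\varepsilon)k$.

Let $Q$ be the set of vertices of $X$ with fewer than $10a$ out-neighbours in $R\setminus J$. Then $Q\subseteq I$. Put $Y=J\setminus I$.

**Proof of (c).** Every vertex of $X\setminus Q$ has an out-neighbour in $R\setminus(J\cup I)$ that is neither used nor forbidden. That out-neighbour has at least $\theta a$ in-neighbours in $X\setminus I$. Throughout the embedding of the branches, at most $\theta a/2+25\lambda a<\theta a$ vertices of $X\setminus I$ are used or forbidden. So the branches can be embedded greedily, with their $A$-vertices in $X\setminus I\subseteq X\setminus Q$.

**Proof of (b).** Let $Y_0\subseteq R^*$ be the set witnessing that $U$ is exhausted. Let $X_0$ consist of the vertices of $U$ with at least $0.9|Y_0|$ out-neighbours in $Y_0$. At most $6\eta a|Y_0|$ arcs from $U$ to $Y_0$ are missing, so $|U\setminus X_0|\le60\eta a$.

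Each vertex of $Y_0$ therefore has at least $(1-66\eta)a$ in-neighbours in $X_0$. So a greedy embedding between $X_0$ and $Y_0$ cannot fail, provided that at most $(1-66\eta)a$ vertices of $X_0$ are needed in all.

We claim that $|X_0\setminus Q|<200\eta a$, which implies (b). Suppose not, and root $T$ at $x_0$.

For Type A, map $x_0$ to $X_0\setminus Q$. Embed $\mathcal F$ outside $I$ by (c), and embed the rest between $X_0$ and $Y_0$.

For Type B, map $x_0$ to any $v\in Y_0$. The vertex $v$ has at least $134\eta a$ neighbours in $X_0\setminus Q$. The members of $\mathcal F$ that are not single leaves have total weight at least $(\lambda-2\eta)a$, and each has at least half of its weight below its root. So we can choose at most $\lceil100\eta a\rceil$ of them with total weight at least $100\eta a$ below their roots. Map these roots to neighbours of $v$ in $X_0\setminus Q$, and embed their descendants outside $I$ by (c). Embed the rest between $X_0$ and $Y_0$.

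In both cases $T$ is embedded, a contradiction.

**Proof of (a).** Each vertex of $Q$ has at least $(1-2\varepsilon)k$ out-neighbours in $J$, and $|J|\le(1+\varepsilon)k$. So it misses at most $3\varepsilon k$ vertices of $J$, and any two vertices of $Q$ have at least $(1-5\varepsilon)k$ common out-neighbours. Since $Q$ is nonempty by (b), we also have $|Y|\ge (1-2\varepsilon)k-2a\ge k/2$. ∎

## 5 Proof of Theorem 1.3

### 5.1 Trees of Type B

Let $v$ be heavy, and let $Z$ consist of $a$ of its neighbours in $X^*$. Root $T$ at $x_0$, and map $x_0$ to $v$. Embed the components of $T-x_0$ greedily in the core, with their roots in $Z$, leaving $\mathcal F$ to the end.

A vertex of $Z$ is always available for a root. By Lemma 3.4, the process fails at a block inside $\mathcal F$ and yields an exhausted set $U$. Take $Q,I,Y$ from Lemma 4.1, and put $j=|Z\setminus Q|$.

**Case 1: $j\ge a/4$.** Keep the embedding of the part of $T$ outside $\mathcal F$. Its $A$-vertices lie in $U$. By Lemma 4.1(b), more than $12\lambda a$ vertices of $Z\setminus Q$ lie outside $U$. Map the roots of $\mathcal F$ to such vertices, and finish by Lemma 4.1(c).

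**Case 2: $\ell\ge2j$.** Start again. Root $T$ at a non-leaf vertex of $A$, and map it to $P=Z\cap Q$. Lemma 2.2(iii) applies with the vertex $v$, with $\ell'=\ell$ and with $\delta=j$.

**Case 3: $\ell/2<j<a/4$.** Start again, with $x_0$ at $v$. Among the members of $\mathcal F$ that are not single leaves choose $j$, or all of them if there are fewer. Their total weight $g$ is at least $\min\{2j,(\lambda-2\eta)a\}$.

Map their roots to $Z\setminus Q$. Map the other neighbours of $x_0$ to $Z\cap Q$. This is possible because $x_0$ has at most $\ell+(a-\ell)/2<3a/4$ neighbours. Complete the chosen components outside $I$, by Lemma 4.1(c).

Put $P=Q\setminus\{v\}$. Then $a-|P|\le\min\{j,301\eta a\}$. The number of unused vertices of $P$ exceeds the unembedded weight by
$$g-(a-|P|)\ \ge\ \min\{j,(\lambda-303\eta)a\}\ \ge\ \ell/2 .$$
So Lemma 2.2(ii) completes the embedding.

Each case contradicts our assumption.

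### 5.2 Trees of Type A

Root $T$ at $x_0$, and fix $u\in X^*$. Map $x_0$ to $u$, and embed $T$ greedily in the core, leaving $\mathcal F$ to the end. By Lemma 3.4, this fails inside $\mathcal F$ and yields an exhausted set. Take $Q=Q_u$, $I$ and $Y$ from Lemma 4.1.

If $u\notin Q$, we could keep the embedding of the part outside $\mathcal F$ and add $\mathcal F$ by Lemma 4.1(c). Hence $u\in Q$.

Let $Y_u$ be the set of out-neighbours of $u$ in $R^*$, so that $|Y_u|\ge200a$. Let $H_u$ be the set of heavy neighbours of $u$ outside $Q_u$. The following lemma is the main step.

**Lemma 5.1.** *For every $u\in X^*$,*
$$\sum_{v\in Y_u}\big(t-d(v)\big)^+\ \ge\ 3a|H_u| .$$

*Proof.* Let $m$ be the maximum of $\deg(v,Q)$ over $v\in Y_u\cup H_u$, and put
$$s=\min\{a-m,\ \lceil400\eta a\rceil\}.$$
By Corollary 2.3, $s\ge1$. Every $v\in Y_u\cup H_u$ satisfies
$$v\notin Q,\qquad \deg(v,Q)\le a-s,\qquad d(v)\ge(1-2\eta)a. \tag{5.1}$$

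We distinguish three situations. In each we define a number $g$, which is the weight we shall need to place outside $Q$.

1. If $s<a-m$, put $g=s$.
2. If $s=a-m$, fix $v^*\in Y_u\cup H_u$ attaining $m$. If $v^*$ is not heavy, put $g=s$. In this situation $v^*\notin X$.
3. If the vertex $v^*$ just chosen is heavy, put $g=s-1$. Let $O$ be a set of $s$ neighbours of $v^*$ in $X\setminus Q$; these exist by (5.1).

In the first two situations put $O=\emptyset$. In the first, ignore all references to $v^*$.

A *selection* is an inclusion-minimal set of grandchildren of $x_0$, lying in members of $\mathcal F$, whose subtrees have total weight at least $g$. It has at most $g$ vertices. Together with their parents, these vertices form disjoint stars in $T$.

**Claim 1.** *The stars of a selection cannot be embedded with centres in $(Y_u\cup H_u)\setminus(O\cup\{v^*\})$ and leaves in $X\setminus(Q\cup\{v^*\})$.*

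Suppose that they can, and map $x_0$ to $u$. We first complete the members of $\mathcal F$ that contain these stars, using no further vertex of $O\cup\{v^*\}$. They have total weight at most $11\lambda a$.

By (5.1), the other children of the centres can be mapped to $X^*$. Branches whose parents lie in $X\setminus Q$ are then embedded outside $I$, by Lemma 4.1(c). Those whose parents lie in $Q$ are embedded by Lemma 2.2(i), as more than $a/2$ vertices of $Q$ remain unused.

Now $g'\ge g$ vertices of $A$ are mapped outside $Q$. No vertex of $B$ is mapped to $Q\cup O$, the vertex $v^*$ is unused, and $x_0$ is the only pending vertex. Let $w$ be the unembedded weight.

In the first situation, $Q$ has at least $w+100\eta a$ unused vertices, and Lemma 2.2(ii) completes the embedding.

Otherwise put $P=N(v^*)\cap Q$. This set contains $u$ and has at least $w-s+g'$ unused vertices. If $g'\ge s$, apply Lemma 2.2(iii) with $\delta=0$. If $g'=s-1$, we are in the third situation and some vertex of $O$ is unused, so Lemma 2.2(iii) applies with $\delta=1$. This contradiction proves Claim 1.

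In particular $g\ge1$, since otherwise the empty selection would contradict Claim 1.

Call a vertex of $(Y_u\cup H_u)\setminus(O\cup\{v^*\})$ *rich* if it has at least $g$ neighbours in $X\setminus(Q\cup\{v^*\})$. By Claim 1 and Lemma 2.4, there are at most $5(g-1)$ rich vertices.

By (5.1), each vertex of $H_u$ has at least $s$ neighbours in $X\setminus Q$. So it is rich unless it lies in $O\cup\{v^*\}$. Such exceptions occur only in the third situation, where $s\ge2$ and hence $s+1\le3(s-1)$. Therefore
$$|H_u|\le8(s-1). \tag{5.2}$$
If $s=1$ we are done, so assume that $s\ge2$.

Call $v\in R^*$ *strong* if $\deg(v,Q)\ge(1-\lambda)a$.

**Claim 2.** *Every $y\in X\setminus Q$ has fewer than $2a$ strong neighbours.*

Otherwise map $x_0$ to $y$, and embed $\mathcal F$ outside $I$ by Lemma 4.1(c). The remaining weight is at most $(1-10\lambda)a$. So we can map the other neighbours of $x_0$ to strong neighbours of $y$, and their children to $Q$. Lemma 4.1(b) and Lemma 2.2(ii) then complete the embedding. This proves Claim 2.

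**Claim 3.** *At least $100a$ vertices $v\in Y_u$ satisfy $\deg(v,X\setminus Q)<s/4$.*

Suppose not. After discarding $v^*$ and the rich vertices, we have a set $S\subseteq Y_u$ of at least $99a$ vertices with
$$s/4\le\deg(v,X\setminus Q)\le s .$$
All of them are strong, by (5.1).

Put $h=\lceil s/8\rceil$. There is a selection whose stars have at most $h$ leaves each. Indeed, if eight members of $\mathcal F$ have at least $h$ children at their root, then $h$ children from each give weight at least $s$. Otherwise, the members with fewer than $h$ children at their root have total weight at least $3\lambda a\ge s$, and we may select among all those children.

Embed the stars of this selection greedily, with centres in $S$. At any time at most $2s$ vertices of $X\setminus Q$ are unavailable, counting $v^*$. By Claim 2, fewer than $32a$ vertices of $S$ are adjacent to $s/8$ or more of them. So some unused vertex of $S$ has more than $s/8$, and hence at least $h$, available neighbours in $X\setminus Q$. The greedy procedure succeeds, contrary to Claim 1. This proves Claim 3.

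By (5.1), each of the vertices in Claim 3 has
$$t-d(v)>\frac{3s}4-1\ge\frac{s-1}4 .$$
So the sum in the lemma is at least $25a(s-1)$. By (5.2), this is at least $3a|H_u|$. ∎

We now count. Let $z$ be heavy. We claim that at most $t$ of its neighbours $u\in X^*$ have $z\in Q_u$.

Suppose that $P$ is a set of $a$ such neighbours. Then $z\in X$. By Lemma 4.1(a), each $u\in P$ shares at least $(1-5\varepsilon)k$ out-neighbours with $z$. So the pair $(P,N^+(z)\setminus P)$ is dense. As $z$ is adjacent to all of $P$, this contradicts Corollary 2.3.

Thus $z\in H_u$ for at least $d(z)-t$ vertices $u\in X^*$. Also, a vertex $v\in R^*$ with $d(v)<t$ lies in fewer than $a$ of the sets $Y_u$. Summing Lemma 5.1 over $u\in X^*$, we obtain
$$\sum_{v\in R^*}\big(t-d(v)\big)^+\ \ge\ 3\sum_{u\in X^*}|H_u|\ \ge\ 3\sum_{z\text{ heavy}}\big(d(z)-t\big).$$
Since $R^*$ and $X$ are disjoint, the left-hand side of (3.1) is at most zero. This contradicts Lemma 3.2 and proves Theorem 1.3. ∎

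## 6 Concluding remarks

The main obstacle to larger $a/k$ is Lemma 3.2. Its proof charges the deletion of a vertex of $X$, which costs $O(a)$ arcs, to a gain of order $\eta k$. When $a/k$ is not small this charging fails, and the graph need not have a core in which the greedy embedding gets close to the end.

The extremal graph of Section 1.2 exists in the whole range $a\le k/2$, subject to the divisibility condition. This suggests the following question.

**Problem 6.1.** *Does the bound $(a-1)n/k$ force every tree with $k$ edges and a colour class of size $a$, for all $a\le(k+1)/2$?*

A positive answer would give Conjecture 1.2 in full. It would also give Conjecture 1.1 with $n/2$ lowered to $n/2-n/(2k)$, in the direction of Conjecture 1.4 in the first paper of [HKPSSS17].
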